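\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bftau}{\boldsymbol{\tau}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cross-Bifix-Free and Comma-Free Codes of\\ Optimal Redundancy in the Presence of Errors}
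\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cross-bifix-free code of length $n$ has overlap distance $d$ if, for every $t<n$, each prefix of length $t$ differs from each suffix of length $t$ in at least $\min(t,d)$ positions. Such codes, and the wider class of codes with a given comma-free index, provide frame synchronization when symbols are corrupted. We determine the optimal redundancy asymptotically, for every alphabet when $d=o(n)$, and for the binary alphabet throughout the range in which the rate is positive. We also find the exact rate of binary codes whose comma-free index is a given fraction of the length, and we approach this rate with polynomial-time encoding. The exact rates rest on a sharp isoperimetric inequality for many sets in the Hamming cube.
\end{abstract}

\section{Introduction}

Before a receiver can decode a block of data, it has to know where the block begins. One solution is to insert a fixed pattern into every frame and to locate it by correlation \cite{mas72,wij00}. Another is to choose the code so that the boundaries can be read from the codewords themselves. Golomb, Gordon and Welch \cite{ggw58} studied \emph{comma-free} codes, in which no window that straddles two consecutive codewords is a codeword. Gilbert \cite{gil60} and Levenshtein \cite{lev64} constructed codes with the stronger property that no proper prefix of a codeword is a suffix of a codeword. These are called \emph{cross-bifix-free}, non-overlapping or mutually uncorrelated codes.

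For a noiseless channel the size of cross-bifix-free codes is by now well understood. Levenshtein \cite{lev64,lev70} and, independently, Chee, Kiah, Purkayastha and Wang \cite{ckpw13} showed that the largest $q$-ary code of length $n$ has order $q^n/n$ for fixed $q$. Blackburn \cite{bla15} extended this to all $n$ and $q$, and recently proved that the constant $(q-1)/(qe)$ appearing in those works cannot be improved \cite{bla26}. Chee \cite{che26} determined the maximum size for all sufficiently large alphabets.

As is pointed out in \cite{ckpw13}, however, a practical receiver accepts approximate matches. A misaligned window must then be \emph{far} from the code in Hamming distance. For comma-free codes this distance is the classical \emph{comma-free index} $\rho$; see the survey \cite{lev04}. Levenshtein \cite{lev69} found the order of the largest binary code in 1969 when the number of errors is fixed. Later work concentrated on cosets of linear codes, whose redundancy is at least $\sqrt n$ \cite{bas66}, and in particular on codes from difference systems of sets \cite{lev71}. The asymptotics of these systems for $\rho$ proportional to $n$ were settled by Tsunoda and Fujiwara \cite{tsu24}. To our knowledge, the best rate of unrestricted binary codes with $\rho\sim\gamma n$ has not been determined for any $0<\gamma<1/2$.

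The corresponding notion for cross-bifix-free codes was introduced by Levy and Yaakobi \cite{ly19} for addressing in DNA storage. They require a prefix and a suffix of length $t$ to differ in at least $\min(t,d)$ positions, and we call $d$ the \emph{overlap distance}. For fixed $d$ they constructed binary codes with redundancy $\log n+(d-1)\log\log n+O(1)$ and proved a lower bound of $\log n-O(1)$. Here and below, $\log$ is the binary logarithm.

In this work we determine the optimal binary rate for both notions, and the leading term of the optimal redundancy for every sublinear overlap distance. The rates are expressed through the function
\begin{equation}\label{eq:R}
R(\gamma)=\inf_{\lambda\ge0}\left\{\int_0^1\log(2\cosh\lambda u)\,du-\lambda\gamma\log e\right\},\qquad 0\le\gamma\le\tfrac12 .
\end{equation}
In the two theorems below, $q\ge2$ and $\epsilon>0$ are fixed, $n$ is sufficiently large, and the implied constants depend only on $q$ and $\epsilon$.

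\begin{thm}\label{thm:main}
Let $C(n,q,d)$ be the maximum size of a $q$-ary cross-bifix-free code of length $n$ with overlap distance $d$, and let $\kappa_q=\log(q^2/\lfloor q^2/4\rfloor)$. For $1\le d\le n/10$,
\begin{equation}\label{eq:qary}
\log C(n,q,d)=n\log q-\log n-\kappa_q d+O\!\left(\sqrt{d\log 2d}+d^2/n\right).
\end{equation}
For the binary alphabet and $1\le d\le(1/4-\epsilon)n$,
\begin{equation}\label{eq:binary}
\log C(n,2,d)=(n-2d)\,R\!\left(\frac d{n-2d}\right)-\log n+O\!\left(\sqrt{d\log 2d}\right).
\end{equation}
\end{thm}

\begin{thm}\label{thm:comma}
Let $W(n,\rho)$ be the maximum size of a binary code of length $n$ with comma-free index $\rho$. For $1\le\rho\le(1/2-\epsilon)n$,
\begin{equation}\label{eq:comma}
\log W(n,\rho)=nR(\rho/n)+O\!\left(\log n+\rho\sqrt{(\log n)/n}\right).
\end{equation}
In particular, the optimal rate for comma-free index $\gamma n$ is exactly $R(\gamma)$.
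\end{thm}

For fixed $d$, Theorem \ref{thm:main} gives $C(n,q,d)=\Theta(q^n/n)$. Thus a bounded number of errors costs only a constant factor, which closes the gap in \cite{ly19}. For every $d=o(n)$ the optimal redundancy is $(1+o(1))(\log n+\kappa_qd)$ bits. For $d\sim\alpha n$ with $\alpha<1/4$ the optimal binary rate is $(1-2\alpha)R(\alpha/(1-2\alpha))$. Since $R(\gamma)\to0$ as $\gamma\to1/2$, no positive binary rate is possible with $d\ge n/4$ or with $\rho\ge n/2$. These quantities measure the cost of synchronization alone, because no distance is imposed between aligned codewords. Error correction is added in Section \ref{sec:comparison}.

The codes that attain $R(\gamma)$ contain no fixed synchronization pattern. Instead, every coordinate is biased, and the log-odds of the biases are spread uniformly over an interval. To prove that no code does better, we bound the sizes of $k$ subsets of $\ZZ_2^n$ that are pairwise far apart. For $k=2$ this is the problem solved by Harper's theorem \cite{har66}. Theorem \ref{thm:iso} gives the exact exponent for every $k$.

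Section \ref{sec:notation} fixes the notation and Section \ref{sec:construction} describes the codes. Section \ref{sec:optimality} estimates their size, proves the matching upper bounds, and treats efficient encoding. Two computational proofs are placed in the Appendix.

\section{Notations and definitions}\label{sec:notation}

The alphabet is $\ZZ_q=\{0,\dots,q-1\}$. A \emph{window} of a word is a string of consecutive symbols in it. For words $\bfu,\bfv$ of the same length $n$ and $1\le t<n$, let $\delta_t(\bfu,\bfv)$ be the Hamming distance between the prefix $(u_1,\dots,u_t)$ and the suffix $(v_{n-t+1},\dots,v_n)$.

\begin{defn}
A set $\cC\subseteq\ZZ_q^n$ is a \emph{cross-bifix-free code with overlap distance $d$} if $\delta_t(\bfu,\bfv)\ge\min(t,d)$ for all $1\le t<n$ and all $\bfu,\bfv\in\cC$, not necessarily distinct.
\end{defn}

The case $d=1$ gives the codes of \cite{ckpw13}. In \cite{ly19} these sets are called $(1,d)$-MU codes.

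\begin{defn}
For $1\le s<n$, the \emph{splice} of $\bfu$ and $\bfv$ at offset $s$ is the word $(u_{s+1},\dots,u_n,v_1,\dots,v_s)$. A set $\cC\subseteq\ZZ_q^n$ has \emph{comma-free index $\rho$} if every splice of two codewords is at distance at least $\rho$ from every codeword. Equivalently,
\begin{equation}\label{eq:index}
\delta_{n-s}(\bfw,\bfu)+\delta_s(\bfv,\bfw)\ge\rho\qquad\text{for all }\bfu,\bfv,\bfw\in\cC,\ 1\le s<n.
\end{equation}
\end{defn}

With comma-free index $\rho$, aligned and misaligned windows can be told apart in the presence of fewer than $\rho/2$ errors. The \emph{redundancy} of $\cC$ is $n\log q-\log|\cC|$, and the \emph{rate} of a binary code is $(\log|\cC|)/n$.

Let $J$ consist of the $\lfloor q/2\rfloor$ largest symbols, let $I=\ZZ_q\setminus J$, and put $\theta=|J|/q\in[1/3,1/2]$. Then $|I||J|=\lfloor q^2/4\rfloor$. We write $\bar y=1$ if $y\in J$ and $\bar y=0$ otherwise. The binary entropy $H(p)$ and the binary divergence $D(p\|\theta)$ are measured in bits.

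We use two standard inequalities. The first is Gibbs' inequality: for $p\in[0,1]$ and real $x$,
\begin{equation}\label{eq:gibbs}
H(p)\ln2+x(2p-1)\le\ln(2\cosh x),
\end{equation}
with equality when $2p-1=\tanh x$. The second is McDiarmid's inequality \cite{mcd89}. If $F$ is a function of at most $N$ independent random variables, and changing one variable changes $F$ by at most $c$, then for $a>0$,
\begin{equation}\label{eq:mcd}
\Pr[F-\EE F\ge a]\le\exp\!\left(-\frac{2a^2}{Nc^2}\right).
\end{equation}

\section{A Construction of Codes with a Given Overlap Distance}\label{sec:construction}

Each codeword consists of a head over $I$, a body, and a tail over $J$; the use of such a partition of the alphabet follows Blackburn \cite{bla15}. Short overlaps are handled by the head and the tail, and long overlaps by the body.

\medskip
\noindent{\bf The construction:}
Let $K\ge d$ and $0\le L\le N-K$ be integers. Call $\cY\subseteq\ZZ_q^N$ a \emph{$(d,K,L)$-core} if it has the following two properties.
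\begin{enumerate}
\item Take any window of length $j\le K$ within the first $L+K$ or the last $L+K$ coordinates of a word of $\cY$. The number of its symbols that lie in $J$ differs from $\theta j$ by at most $(K-d)/2$.
\item For all $\bfy,\bfy'\in\cY$ and $L<t<N$, either $\delta_t(\bfy,\bfy')\ge d$, or else $t>N-K$ and $\delta_t(\bfy,\bfy')\ge K-(N-t)$.
\end{enumerate}
Given such a core, put $n=N+2K$ and $\cS=I^K\times\cY\times J^K\subseteq\ZZ_q^n$.

\begin{thm}\label{thm:frame}
The set $\cS$ is a cross-bifix-free code with overlap distance $d$, and
\[
\log|\cS|=n\log q-\kappa_qK+\log\bigl(|\cY|/q^N\bigr).
\]
\end{thm}

\begin{proof}
The formula for the size is immediate. Let $\bfu,\bfv\in\cS$ have bodies $\bfy,\bfy'$. Align the prefix of $\bfu$ of length $k<n$ with the suffix of $\bfv$ of length $k$, and number the aligned positions $1,\dots,k$.
\begin{itemize}
\item Let $k\le K$. The prefix lies in $I^k$ and the suffix in $J^k$, so they differ everywhere.

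\item Let $K<k\le2K+L$, and put $j=\min(K,k-K)$. In positions $1,\dots,j$, the head of $\bfu$ faces a window among the last $L+K$ coordinates of $\bfy'$. By property 1) this gives at least $\theta j-(K-d)/2$ differences. In positions $k-j+1,\dots,k$, the tail of $\bfv$ faces a window among the first $L+K$ coordinates of $\bfy$, which gives at least $(1-\theta)j-(K-d)/2$ differences. In the $K-j$ positions $j+1,\dots,K$, the head faces the tail. The three ranges are disjoint, and together they contribute at least $d$.

\item Let $k>2K+L$, and put $t=k-2K$. Positions $K+1,\dots,K+t$ contribute $\delta_t(\bfy,\bfy')$. If this is less than $d$, then property 2) shows that $s=N-t<K$ and $\delta_t(\bfy,\bfy')\ge K-s$. In that case the last $s$ symbols of the head of $\bfu$ face the first $s$ symbols of $\bfy'$, and the first $s$ symbols of the tail of $\bfv$ face the last $s$ symbols of $\bfy$. By property 1), these positions contribute at least $s-(K-d)$ further differences. The total is again at least $d$.\qedhere
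\end{itemize}
\end{proof}

It remains to find large cores with $K$ close to $d$.

\subsection{Cores for small distances}

As in Gilbert's prefix method \cite{gil60}, each body starts with a marker that does not reappear later. Now near copies of the marker must be excluded as well. A single marker word of logarithmic length has about $(\log n)^{d-1}$ near copies, and this is the loss incurred in \cite{ly19}. We use instead a \emph{set} of markers whose neighborhood is only a constant factor larger than the set itself.

\begin{lem}\label{lem:small}
There is a constant $c=c(q)$ with the following property. For all large $n$ and all $1\le d\le n^{1/3}$, there is a $(d,K,L)$-core $\cY$ of length $N=n-2K$ with $K\le d+c\sqrt{d\log2d}$ and $|\cY|\ge q^N/(cn)$.
\end{lem}

\begin{proof}
Let $\cB_j$ be the set of words of length $\ell_j=d^2j^4$ whose symbols, added as integers, have sum at most $(q-1)\ell_j/2$. By symmetry, $\cB_j$ has density at least $1/2$ in $\ZZ_q^{\ell_j}$, and the words with sum strictly below $(q-1)\ell_j/2$ have density at most $1/2$. Let $\cB_j^+$ be the set of words within distance $d-1$ of $\cB_j$. The sum of such a word is either below $(q-1)\ell_j/2$ or is one of at most $qd$ further values. By the local limit theorem each value has probability $O(\ell_j^{-1/2})$. Hence $\cB_j^+$ has density at most $\frac12(1+O(j^{-2}))$. It follows that, for a constant $c_1=c_1(q)\ge1$ and every $j$,
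\begin{equation}\label{eq:dense}
\cB_1^+\times\dots\times\cB_j^+\ \text{ has density at most }\ c_12^{-j}.
\end{equation}

Let $m=\lceil\log(8c_1n)\rceil$, and let $h$ be the least positive integer with
\[
c_1d^2\sum_{j\ge h}(j+1)^52^{-j}\le\frac18 .
\]
Then $h=O(\log2d)$. Put $L=d^2h^5=O(d^3)$ and $K=d+\lceil c_2\sqrt{d\log2d}\,\rceil$, where the integer constant $c_2\ge1$ is chosen below. Since $d\le n^{1/3}$, for large $n$ we have $L=d^2h^5\le N-K$ and $\ell=\ell_1+\dots+\ell_m\le d^2m^5\le N$. Define
\[
\cZ=\cB_1\times\dots\times\cB_m\times\ZZ_q^{N-\ell},
\]
and call the coordinates occupied by $\cB_j$ the $j$th block. Choose $\bfz\in\cZ$ and $\bftau\in\ZZ_q^N$ uniformly and independently, and let $\bfy=\bfz+\bftau$ modulo $q$.

The word $\bfy$ is uniform on $\ZZ_q^N$. Since $\log 2d\le d$, we have $K\le2c_2d$, so property 1) concerns at most $2(L+K)K=O(c_2^2d^4)$ windows. By \eqref{eq:mcd}, each window violates it with probability at most
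\[
2\exp\bigl(-(K-d)^2/(2K)\bigr)\le2(2d)^{-c_2/4}.
\]
We can therefore fix $c_2=c_2(q)$ so that $\bfy$ violates property 1) with probability at most $1/4$.

Next let $L<t<N$ and $s=N-t$. Define $\bfe\in\ZZ_q^t$ by
\[
e_i=y_{s+i}-\tau_i=z_{s+i}+\tau_{s+i}-\tau_i .
\]
Revealing $\bfz$ and then $\tau_N,\tau_{N-1},\dots,\tau_1$ shows that $\bfe$ is uniform on $\ZZ_q^t$. Say that $\bfy$ \emph{fails at $t$} if, for every $j\le m$ such that the $j$th block lies in $\{1,\dots,t\}$, the restriction of $\bfe$ to that block belongs to $\cB_j^+$. The first $j$ blocks have total length at most $d^2j^5$. So by \eqref{eq:dense} the probability of failing at $t$ is at most $c_1(2^{-m}+2^{-j})$, where $j=\lfloor(t/d^2)^{1/5}\rfloor\ge h$. At most $d^2(j+1)^5$ values of $t$ give the same $j$. Hence $\bfy$ fails at some $t$ with probability at most $c_1N2^{-m}+1/8\le1/4$.

Consequently there is a $\bftau$ for which at least half of the words of $\cZ+\bftau$ satisfy property 1) and fail at no $t$. Let $\cY$ be the set of these words. Then $|\cY|\ge2^{-m-1}q^N\ge q^N/(32c_1n)$. Finally, let $\bfy^*=\bfz^*+\bftau$ and $\bfy$ be in $\cY$, and let $L<t<N$. Then $\delta_t(\bfy^*,\bfy)$ is the distance between $(z_1^*,\dots,z_t^*)$ and $\bfe$. On some block, the first word lies in $\cB_j$ and the second lies outside $\cB_j^+$. Thus $\delta_t(\bfy^*,\bfy)\ge d$, and property 2) holds.
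\end{proof}

\subsection{Cores for large distances}

In a distributed sequence \cite{wij00} or a difference system of sets \cite{lev71}, some coordinates are fixed and the others are free. We replace this dichotomy by a \emph{bias} $p_i$, the probability that coordinate $i$ carries a symbol of $J$. The biases are drawn at random, in the spirit of the probabilistic construction in \cite{tsu24}. Each offset then receives its own correlation test.

\begin{lem}\label{lem:large}
Let $P,P'$ be independent copies of a random variable with values in $(0,1)$ and mean $\theta$. Put $\Gamma=\EE|P-P'|$, and suppose that $|\log(P/\theta)|\le b$ and $|\log((1-P)/(1-\theta))|\le b$ always hold. Let $N\ge12$ and $\Delta=\sqrt{N\ln N}$. Then there is a set $\cY\subseteq\ZZ_q^N$ such that
\begin{enumerate}
\item[(a)] $\delta_t(\bfy,\bfy')\ge\Gamma t-4\Delta$ for all $\bfy,\bfy'\in\cY$ and $1\le t<N$;
\item[(b)] in every window of a word of $\cY$, of any length $j$, the number of symbols from $J$ differs from $\theta j$ by at most $\sqrt{2j\ln N}$;
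\item[(c)] $\log|\cY|\ge N\log q-N\,\EE D(P\|\theta)-2b\sqrt N-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_1,\dots,p_N$ be independent copies of $P$. Given $\bfp=(p_1,\dots,p_N)$, choose the symbols $y_i$ independently: $y_i$ is uniform on $J$ with probability $p_i$, and uniform on $I$ otherwise. Put $\sigma_{i,s}=\sgn(p_i-p_{i+s})$. For $1\le t<N$ and $s=N-t$, consider the conditions
\begin{align}
\sum_{i=1}^t|p_i-p_{i+s}|&\ge\Gamma t-2\Delta,\label{eq:A1}\\
\sum_{i=1}^t\sigma_{i,s}(\bar y_i-p_i)&\ge-\Delta,\label{eq:A2}\\
\sum_{i=1}^t\sigma_{i,s}(\bar y_{i+s}-p_{i+s})&\le\Delta.\label{eq:A3}
\end{align}
Each fails with probability at most $N^{-2}$. For \eqref{eq:A1} this is \eqref{eq:mcd} with $c=2$. For the other two it is \eqref{eq:mcd} with $c=1$, applied conditionally on $\bfp$. Without conditioning, the $\bar y_i$ are independent with mean $\theta$, so each of the at most $N^2$ windows of $\bfy$ violates (b) with probability at most $2N^{-4}$. The total probability of these failures is at most $3(N-1)N^{-2}+2N^{-2}\le1/4$.

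The conditional probability of $\bfy$ given $\bfp$ is $q^{-N}2^{Z}$, where
\[
Z=\sum_{i=1}^N\left(\bar y_i\log\frac{p_i}\theta+(1-\bar y_i)\log\frac{1-p_i}{1-\theta}\right).
\]
The summands are independent, have mean $\EE D(P\|\theta)$, and are at most $b$ in absolute value. By Chebyshev's inequality,
\begin{equation}\label{eq:A4}
Z\le N\,\EE D(P\|\theta)+2b\sqrt N
\end{equation}
with probability at least $3/4$.

We can therefore fix a $\bfp$ satisfying \eqref{eq:A1} for which the set $\cY$ of words satisfying \eqref{eq:A2}--\eqref{eq:A4} and (b) has conditional probability at least $1/2$. Since \eqref{eq:A4} bounds the conditional probability of each word of $\cY$, we obtain (c). For $\bfy,\bfy'\in\cY$, conditions \eqref{eq:A1}--\eqref{eq:A3} give
\[
\delta_t(\bfy,\bfy')\ge\sum_{i=1}^t\sigma_{i,s}(\bar y_i-\bar y'_{i+s})\ge\sum_{i=1}^t|p_i-p_{i+s}|-2\Delta\ge\Gamma t-4\Delta.\qedhere
\]
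\end{proof}

\begin{cor}\label{cor:large}
The set $\cY$ of Lemma \ref{lem:large} has comma-free index $\Gamma N-8\Delta$. If $d+4\sqrt{d\ln N}\le K\le2d$ and $\Gamma N\ge K+4\Delta$, then $\cY$ is a $(d,K,N-K)$-core.
\end{cor}

\begin{proof}
The first claim follows from (a) and \eqref{eq:index}. For the second, note that $K\le N$ since $\Gamma\le1$. Property 1) follows from (b), because $\sqrt{2K\ln N}\le2\sqrt{d\ln N}\le(K-d)/2$. Property 2) follows from (a), because $\Gamma t-4\Delta\ge\Gamma N-4\Delta-(N-t)\ge K-(N-t)$.
\end{proof}

\section{Asymptotic optimality of the construction}\label{sec:optimality}

We now prove Theorems \ref{thm:main} and \ref{thm:comma} by matching lower and upper bounds. Both need some facts about $R(\gamma)$, which we list first.

\subsection{Properties of the function $R(\gamma)$}

The proof of the following proposition is in the Appendix.

\begin{prop}\label{prop:R}
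Let $0\le\gamma<1/2$.
\begin{enumerate}
\item The infimum in \eqref{eq:R} is attained at the unique solution $\lambda=\lambda(\gamma)$ of $\int_0^1u\tanh(\lambda u)\,du=\gamma$. Moreover $R'(\gamma)=-\lambda(\gamma)\log e$, and $\lambda(\gamma)=O(\gamma)$ on $[0,1/2-\epsilon]$.
\item Let $U$ be uniform on $[-1,1]$, and let $P,P'$ be independent copies of
\begin{equation}\label{eq:P}
\tfrac12\bigl(1+\tanh(\lambda(\gamma)U)\bigr).
\end{equation}
Then $\EE P=1/2$, $\EE|P-P'|=\gamma$ and $\EE H(P)=R(\gamma)$. Also $|\ln2P|$ and $|\ln2(1-P)|$ are at most $2\lambda(\gamma)$.
\item As $\gamma\to0$ and $\eta\to0$, respectively,
\[
R(\gamma)=1-\frac{3}{2\ln2}\gamma^2+O(\gamma^4),\qquad R\!\left(\tfrac12-\eta\right)\sim\frac\pi{\ln2}\sqrt{\frac\eta6}.
\]
\end{enumerate}
\end{prop}

By part 3), $(n-2d)R(d/(n-2d))=n-2d+O(1)$ when $d\le n^{1/3}$. As $\kappa_2=2$, formula \eqref{eq:binary} is a special case of \eqref{eq:qary} in this range. When $d>n^{1/3}$, both $\log n$ and $\sqrt{d\log n}$ are $O(\sqrt{d\log2d})$. We use these two observations below.

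\subsection{A lower bound on the maximum size}

\begin{thm}\label{thm:lower}
The lower bounds in \eqref{eq:qary}, \eqref{eq:binary} and \eqref{eq:comma} hold.
\end{thm}

\begin{proof}
For $d\le n^{1/3}$, the bounds \eqref{eq:qary} and \eqref{eq:binary} follow from Theorem \ref{thm:frame} and Lemma \ref{lem:small}. For $d>n^{1/3}$ put
\[
K=d+\lceil4\sqrt{d\ln n}\,\rceil,\qquad N=n-2K,\qquad\Gamma=\frac{K+4\sqrt{N\ln N}}N,\qquad\gamma=\frac d{n-2d}.
\]
Then $K\le2d$ and $0\le\Gamma-\gamma=O(\sqrt{(\log n)/n})$. By Corollary \ref{cor:large}, Lemma \ref{lem:large} produces a core from any admissible $P$ with $\EE|P-P'|=\Gamma$.

For \eqref{eq:qary} we have $\gamma\le1/8$, so $\Gamma\le1/6$. Let $P$ take the values $\theta\pm\Gamma$ with equal probability. Then $\EE|P-P'|=\Gamma$, $\EE D(P\|\theta)=O(\Gamma^2)$ and $b=O(\Gamma)$. Hence
\[
\log(|\cY|/q^N)\ge-O(N\Gamma^2+1)\ge-O(d^2/n+\log n),
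\]
and Theorem \ref{thm:frame} gives the bound.

For \eqref{eq:binary} we have $\gamma\le1/2-2\epsilon$, so $\Gamma\le1/2-\epsilon$. Take $P$ from \eqref{eq:P} with $\Gamma$ in place of $\gamma$. By Proposition \ref{prop:R}, we have $\EE D(P\|\frac12)=1-R(\Gamma)$ and $b=O(\Gamma)$. Also $0\le R\le1$ and $|R'|=O(\Gamma)$ on $[0,\Gamma]$. Therefore
\begin{align*}
\log|\cS|=\log|\cY|&\ge NR(\Gamma)-O(\Gamma\sqrt n+1)\\
&\ge(n-2d)R(\gamma)-O\bigl(\sqrt{d\log n}+\Gamma\sqrt{n\log n}\bigr).
\end{align*}
The bound follows because $\Gamma\sqrt{n\log n}=O(d\sqrt{(\log n)/n}+\log n)=O(\sqrt{d\log n})$.

For \eqref{eq:comma}, take $N=n$ and $\Gamma=(\rho+8\sqrt{n\ln n})/n\le1/2-\epsilon/2$, and again take $P$ from \eqref{eq:P}. By Corollary \ref{cor:large}, the set $\cY$ itself has comma-free index $\rho$. The same estimates give
\[
\log|\cY|\ge nR(\Gamma)-O(\Gamma\sqrt n+1)\ge nR(\rho/n)-O\bigl(\Gamma\sqrt{n\log n}\bigr),
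\]
which is the required bound.
\end{proof}

\subsection{An upper bound on the maximum size}

The first bound holds for every alphabet. It shows that the costs $\log n$ and $\kappa_qd$ cannot be shared, although a long head might seem able to serve as a marker. The idea is to enlarge the code by changing its heads and tails, and only then to count cyclic shifts as in \cite{ly19}.

\begin{thm}\label{thm:upperq}
For $1\le d\le n/2$,
\[
C(n,q,d)\le\frac{4q}{\lfloor n/d\rfloor}\,\lfloor q^2/4\rfloor^d\,q^{n-2d}.
\]
\end{thm}

\begin{proof}
Let $\cC$ be a nonempty code with overlap distance $d$. For $1\le i\le d$, let $I_i$ be the set of symbols that occur in coordinate $i$, and let $J_i=\ZZ_q\setminus I_i$. Prefixes and suffixes of length $d$ differ everywhere, so
\[
\cC\subseteq\Omega=I_1\times\dots\times I_d\times\ZZ_q^{n-2d}\times J_1\times\dots\times J_d .
\]
In particular all $I_i$ and $J_i$ are nonempty, and $|\Omega|\le\lfloor q^2/4\rfloor^dq^{n-2d}$.

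Let $\bfw$ be uniform on $\ZZ_q^n$. Whenever a symbol of $\bfw$ lies outside the corresponding factor of $\Omega$, replace it by an independent uniform symbol of that factor. Call the result $\hat\bfw$. Let $X$ and $Y$ count the replacements among the first $d$ and the last $d$ coordinates. Each symbol of $\hat\bfw$ is uniform on its factor whether or not it was replaced. So $\hat\bfw$ is uniform on $\Omega$, and $\hat\bfw,X,Y$ are independent. Moreover, $Y$ has the same distribution as $d-X$.

The variable $X$ is a sum of independent indicators with means in $[1/q,1-1/q]$, so it takes no value with probability above $1-1/q$. Let $a$ be the least integer with $\Pr[X\le a]\ge1/(2q)$. Then also $\Pr[X>a]\ge1/(2q)$. One of these two probabilities is at least $1/2$, and hence
\[
\Pr[X\le a]\Pr[Y\le d-1-a]=\Pr[X\le a]\Pr[X>a]\ge\frac1{4q}.
\]

Let $\cC'$ consist of all words obtained from a codeword by changing at most $a$ of its first $d$ symbols and at most $d-1-a$ of its last $d$ symbols. If $\hat\bfw\in\cC$, $X\le a$ and $Y\le d-1-a$, then $\bfw\in\cC'$. Thus $|\cC'|/q^n\ge|\cC|/(4q|\Omega|)$.

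For $d\le t\le n-d$, the changes affect at most $a$ symbols of a prefix of length $t$ and at most $d-1-a$ symbols of a suffix of length $t$. So $\delta_t\ge1$ on $\cC'$. It follows that the cyclic shifts of $\cC'$ by $0,d,\dots,(\lfloor n/d\rfloor-1)d$ positions are pairwise disjoint. Hence $|\cC'|/q^n\le1/\lfloor n/d\rfloor$, and the theorem follows.
\end{proof}

The exact rates require the following isoperimetric inequality. Its proof uses the coordinate-by-coordinate coupling that Marton \cite{mar86} applied to two measures. The additional point is that, on a binary alphabet, one random threshold per coordinate couples any number of distributions so that all pairs are coupled optimally at once. Other concentration inequalities for several sets, of a spectral nature, appear in \cite{goz20}.

\begin{thm}\label{thm:iso}
Let $k\ge2$, and let $\cA_1,\dots,\cA_k\subseteq\ZZ_2^n$ be nonempty. Suppose that any word of $\cA_j$ and any word of $\cA_l$ are at distance at least $\rho$ whenever $j\ne l$. Put $u_j=(2j-1-k)/k$. Then for every $\lambda\ge0$,
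\begin{equation}\label{eq:iso}
\sum_{j=1}^k\ln|\cA_j|+\lambda(k-1)\rho\le n\sum_{j=1}^k\ln(2\cosh\lambda u_j).
\end{equation}
In particular, if $0\le\gamma\le1/2$ and $\gamma n\le(1-1/k)\rho$, then
\begin{equation}\label{eq:iso2}
\frac1k\sum_{j=1}^k\log|\cA_j|\le nR(\gamma).
\end{equation}
\end{thm}

\begin{proof}
We first claim that for all $p_1,\dots,p_k\in[0,1]$,
\begin{equation}\label{eq:one}
\sum_{j=1}^kH(p_j)\ln2+\frac{2\lambda}k\sum_{j<l}|p_j-p_l|\le\sum_{j=1}^k\ln(2\cosh\lambda u_j).
\end{equation}
The left side is symmetric, so we may assume that $p_1\le\dots\le p_k$. Since $\sum_ju_j=0$,
\[
\frac2k\sum_{j<l}(p_l-p_j)=2\sum_ju_jp_j=\sum_ju_j(2p_j-1).
\]
Now \eqref{eq:one} is the sum over $j$ of \eqref{eq:gibbs} with $p=p_j$ and $x=\lambda u_j$.

Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,1)$. For each $j$ we generate a word $\bfx^j\in\cA_j$ from left to right, using the same $\xi_i$ for all $j$. Among the words of $\cA_j$ that begin with $x_1^j,\dots,x_{i-1}^j$, let $p_i^j$ be the fraction whose $i$th symbol is $1$. Set $x_i^j=1$ if $\xi_i<p_i^j$, and $x_i^j=0$ otherwise. Then $\bfx^j$ is uniform on $\cA_j$, and the chain rule for entropy gives
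\[
\log|\cA_j|=\sum_{i=1}^n\EE H(p_i^j).
\]
The numbers $p_i^1,\dots,p_i^k$ are determined by $\xi_1,\dots,\xi_{i-1}$. Given these variables, $x_i^j\ne x_i^l$ has probability $|p_i^j-p_i^l|$. For $j\ne l$ the words $\bfx^j$ and $\bfx^l$ are always at distance at least $\rho$, so
\[
\rho\le\sum_{i=1}^n\EE|p_i^j-p_i^l| .
\]
Apply \eqref{eq:one} to $p_i^1,\dots,p_i^k$, take expectations and sum over $i$. As $\frac2k\binom k2=k-1$, we obtain \eqref{eq:iso}.

The $u_j$ are the midpoints of $k$ equal subintervals of $[-1,1]$, and $u\mapsto\ln(2\cosh\lambda u)$ is even and convex. Hence the right side of \eqref{eq:iso} is at most $nk\int_0^1\ln(2\cosh\lambda u)\,du$. Dividing by $k\ln2$ and taking the infimum over $\lambda$ gives \eqref{eq:iso2}.
\end{proof}

For fixed $k$ and $\lambda$, inequality \eqref{eq:iso} is tight up to $O(\log n)$. To see this, let $p_j=(1+\tanh\lambda u_j)/2$, so that \eqref{eq:one} is an equality. Split the coordinates into $k!$ nearly equal groups, one for each permutation $\pi$ of $\{1,\dots,k\}$. Let $\cA_j$ consist of the words whose relative weight on group $\pi$ is $p_{\pi(j)}$, up to rounding, for every $\pi$. Then $\log|\cA_j|=\frac nk\sum_lH(p_l)-O(\log n)$, and we may take $\rho=n\binom k2^{-1}\sum_{j<l}|p_j-p_l|-O(1)$.

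\begin{cor}\label{cor:upper}
For $1\le\rho\le n/2$ and for $9\le d\le n/4$,
\[
\log W(n,\rho)\le nR\!\left(\frac{\rho-1}n\right),\qquad
\log C(n,2,d)\le(n-2d)\,R\!\left(\frac{d-3\sqrt d}{n-2d}\right).
\]
\end{cor}

\begin{proof}
A nontrivial cyclic shift of a codeword is a splice of that word with itself. Hence the $n$ cyclic shifts of a code with comma-free index $\rho$ are at pairwise distance at least $\rho$. The first bound is \eqref{eq:iso2} with $k=n$.

Now let $\cC$ be a nonempty binary code with overlap distance $d$. The overlaps of length one show that, after complementing if necessary, all codewords begin with $0$ and end with $1$. For $t\le d$, a prefix and a suffix of length $t$ differ in both their first and their last position. So every codeword has the form $(0^d,\bfy,1^d)$. Let $\cY\subseteq\ZZ_2^N$ be the set of the words $\bfy$ that occur, where $N=n-2d$.

Consider an overlap of length $n-s$ with $1\le s\le\sqrt d$. There are no differences where two heads or two tails face each other. In only $2s$ positions does a head or a tail face a body. Thus $\delta_{N-s}(\bfy,\bfy')\ge d-2s$ for all $\bfy,\bfy'\in\cY$. With $k=\lceil\sqrt d\,\rceil$, the cyclic shifts of $\cY$ by $0,1,\dots,k-1$ positions are therefore at pairwise distance at least $d-2\sqrt d$. Since $(1-1/k)(d-2\sqrt d)\ge d-3\sqrt d$, the second bound follows from \eqref{eq:iso2} in $\ZZ_2^N$.
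\end{proof}

Theorem \ref{thm:upperq} gives the upper bound in \eqref{eq:qary}, and hence in \eqref{eq:binary} for $d\le n^{1/3}$. Since $R'$ is bounded on $[0,1/2-\epsilon]$, Corollary \ref{cor:upper} gives the upper bound in \eqref{eq:binary} for $d>n^{1/3}$, and the upper bound in \eqref{eq:comma}. Together with Theorem \ref{thm:lower}, this proves Theorems \ref{thm:main} and \ref{thm:comma}.

\subsection{Encoding and synchronization}

Lemma \ref{lem:large} is an existence statement, but the rate $R(\gamma)$ can also be approached efficiently. The proof is in the Appendix.

\begin{prop}\label{prop:efficient}
Fix $0<\gamma<1/2$ and $\eta>0$. For all large $n$ there is a binary code of length $n$, with comma-free index $\gamma n$ and rate at least $R(\gamma)-\eta$, for which the following tasks take deterministic polynomial time: encoding a message, recovering the message from its codeword, and deciding whether a window with fewer than $\gamma n/2$ errors comes from a codeword or from a splice.
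\end{prop}

\subsection{Comparison to earlier results}\label{sec:comparison}

Table \ref{tab:rates} compares $R(\gamma)$ with what classical methods give for comma-free index $\gamma n$. Difference systems of sets reach the rate $1-\sqrt{2\gamma}$ and no more \cite{lev71,tsu24}. Correlation with a single binary pattern corresponds to $P=1/2\pm\gamma$ in Lemma \ref{lem:large}, and gives the rate $H(1/2-\gamma)$. Harper's theorem, applied to the code and one of its cyclic shifts, gives the upper bound $H((1-\gamma)/2)$, which is also the case $k=2$ of \eqref{eq:iso}. We claim no novelty for these last two bounds.

\begin{table}[!h]
\caption{Rates of binary codes with comma-free index $\gamma n$}
\label{tab:rates}
\centering
\begin{tabular}{|c|cc|c|c|}
\hline
$\gamma$ & $1-\sqrt{2\gamma}$ & $H(1/2-\gamma)$ & $R(\gamma)$ & $H((1-\gamma)/2)$\\ \hline
0.10 & 0.553 & 0.971 & \textbf{0.978} & 0.993\\
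0.20 & 0.368 & 0.881 & \textbf{0.910} & 0.971\\
0.30 & 0.225 & 0.722 & \textbf{0.786} & 0.934\\
0.40 & 0.106 & 0.469 & \textbf{0.578} & 0.881\\
0.45 & 0.051 & 0.286 & \textbf{0.413} & 0.849\\
0.49 & 0.010 & 0.081 & \textbf{0.185} & 0.819\\ \hline
\end{tabular}
\end{table}

If $\rho=o(n)$ and $\rho/\sqrt{n\log n}\to\infty$, then Theorem \ref{thm:comma} and Proposition \ref{prop:R} show that the optimal redundancy is
\[
(1+o(1))\,\frac3{2\ln2}\,\frac{\rho^2}n ,
\]
whereas a difference system of sets needs at least $\sqrt{2\rho(n-1)}$ bits. At the other end, the optimal rate for $\gamma=1/2-\eta$ has order $\sqrt\eta$, while the two classical constructions give orders $\eta$ and $\eta\log(1/\eta)$.

Levy and Yaakobi also prescribe a minimum distance $d_h$ between codewords. By the averaging argument of Bassalygo and Elias, any code $\mathcal E\subseteq\ZZ_q^n$ has a translate that meets a given code $\cC$ in at least $|\mathcal E||\cC|/q^n$ words. So the redundancies for error correction and for synchronization at most add up. This removes the $\log\log n$ term of \cite{ly19} in that setting too.

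\begin{cor}
Fix $d$ and $1\le d_h\le2d$. The largest binary code of length $n$ with overlap distance $d$ and minimum distance at least $d_h$ has size $\Theta\bigl(2^n/n^{\lfloor(d_h+1)/2\rfloor}\bigr)$.
\end{cor}

\begin{proof}
For the lower bound, take $\cC$ from Theorem \ref{thm:main}, and let $\mathcal E$ be a shortened extended BCH code with redundancy $\lfloor(d_h-1)/2\rfloor\log n+O(1)$. The upper bound is the one in \cite{ly19}. The cyclic shifts of the given code by $0,d,\dots,(\lfloor n/d\rfloor-1)d$ positions are at pairwise distance at least $2d$. Their union therefore has minimum distance at least $d_h$, and the sphere-packing bound applies to it.
\end{proof}

\section{Conclusion}

We determined the optimal rate of binary frame synchronization under a linear number of substitution errors, both for cross-bifix-free codes and for comma-free codes. For cross-bifix-free codes we also found the optimal redundancy, up to a factor $1+o(1)$, for every fixed alphabet and every sublinear overlap distance.

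For $q\ge3$ and a linear number of errors we have not determined the rate. The proof of Theorem \ref{thm:iso} does not carry over, since the uniform distributions on $\{0,1\}$, $\{1,2\}$ and $\{0,2\}$ have no joint coupling that is optimal for all three pairs.

\appendix

We prove here the two propositions of Section \ref{sec:optimality}.

\begin{proof}[Proof of Proposition \ref{prop:R}]
Let $\Lambda(\lambda)=\int_0^1\ln(2\cosh\lambda u)\,du$, so that $R(\gamma)\ln2=\inf_{\lambda\ge0}\{\Lambda(\lambda)-\lambda\gamma\}$. The derivative $\Lambda'(\lambda)=\int_0^1u\tanh(\lambda u)\,du$ is smooth and concave on $[0,\infty)$, has positive derivative, and increases from $0$ to $1/2$. So the infimum is attained at $\lambda(\gamma)=(\Lambda')^{-1}(\gamma)$, and differentiating gives $R'(\gamma)\ln2=-\lambda(\gamma)$. The function $\lambda(\gamma)$ is convex with $\lambda(0)=0$, so $\lambda(\gamma)/\gamma$ is nondecreasing. This proves 1).

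For 2), write $\lambda=\lambda(\gamma)$ and let $P,P'$ come from independent variables $U,U'$. Symmetry gives $\EE P=1/2$. Since $P$ is a nondecreasing function of $U$ and $\EE[\sgn(U-U')\mid U]=U$,
\[
\EE|P-P'|=\EE[(P-P')\sgn(U-U')]=2\EE[PU]=\EE[U\tanh\lambda U]=\gamma.
\]
The equality case of \eqref{eq:gibbs} with $x=\lambda U$ gives $\EE H(P)\ln2=\Lambda(\lambda)-\lambda\gamma=R(\gamma)\ln2$. The last claim of 2) follows from $1\pm\tanh x=e^{\pm x}/\cosh x$ and $0\le\ln\cosh x\le|x|$.

For 3), the expansion $\Lambda'(\lambda)=\lambda/3+O(\lambda^3)$ gives $\lambda(\gamma)=3\gamma+O(\gamma^3)$, and we integrate $R'$ starting from $R(0)=1$. Next, $\Lambda(\lambda)=\lambda/2+g(\lambda)/\lambda$, where $g(\lambda)=\int_0^\lambda\ln(1+e^{-2v})\,dv$ increases to $\pi^2/24$. Hence $R(\frac12-\eta)\ln2=\inf_{\lambda>0}\{\lambda\eta+g(\lambda)/\lambda\}$, and so
\[
2\sqrt{\eta\,g\bigl(\lambda(\tfrac12-\eta)\bigr)}\le R(\tfrac12-\eta)\ln2\le2\sqrt{\eta\pi^2/24}.
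\]
The claim follows because $\lambda(\frac12-\eta)\to\infty$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:efficient}]
We use the method of conditional expectations in the following form. Consider at most $n$ independent variables, each with one of finitely many fixed rational distributions on a finite set, and $O(n)$ functions $F$ of these variables. Suppose that each $F$ is a sum of at most $n$ terms with values in a fixed finite set of rationals. Suppose also that each term involves at most two variables, and that each variable occurs in $O(1)$ terms of $F$. By \eqref{eq:mcd}, $\EE(F-\EE F)^4=O(n^2)$, so $\Phi=\sum_F(F-\EE F)^4$ has mean $O(n^3)$. Conditional expectations of $\Phi$ can be computed in polynomial time by expanding the fourth powers. Fix the variables one at a time without increasing the conditional expectation. This yields an assignment with $|F-\EE F|=O(n^{3/4})$ for every $F$.

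Take \eqref{eq:P} for a parameter slightly larger than $\gamma$ and round it. By continuity we obtain an integer $B$ and a variable $P$ on $\{0,1/B,\dots,1\}$, with rational probabilities, such that
\[
\Gamma=\EE|P-P'|>\gamma,\qquad\EE H(P)-\frac{\log(B(B+1))}B>R(\gamma)-\eta.
\]
Let $N=n$. Apply the method to independent copies $p_1,\dots,p_n$ of $P$. The functions are the sums in \eqref{eq:A1} and, for each value of $P$, the number of $p_i$ that take this value. We obtain a sequence $\bfp$ that satisfies \eqref{eq:A1} with $\Delta=O(n^{3/4})$ and has $\sum_iH(p_i)=n\EE H(P)+o(n)$.

Split the coordinates into groups of size $B$ on which $p_i$ is constant, and set the $O(1)$ leftover coordinates to zero. For each group with bias $p$, a message specifies one class, under cyclic rotation, of words of length $B$ and weight $pB$. There are at least $\binom B{pB}/B\ge2^{BH(p)}/(B(B+1))$ such classes. So for large $n$ there are at least $2^{n(R(\gamma)-\eta)}$ messages.

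Given a message, rotate a representative of each class independently and uniformly. Every grouped coordinate $y_i$ then has mean $p_i$, so the sums in \eqref{eq:A2} and \eqref{eq:A3} have mean $O(1)$. The encoder applies the method to these sums. It finds rotations for which \eqref{eq:A2} and \eqref{eq:A3} hold with $\Delta=O(n^{3/4})$, uniformly in the message, and outputs the resulting word. The message is recovered by reading off the classes. As in Lemma \ref{lem:large}(a) and Corollary \ref{cor:large}, the code has comma-free index $\Gamma n-8\Delta$, which is at least $\gamma n$ for large $n$.

Finally, for a window $\bfx$ and $1\le s<n$, define
\[
T_s(\bfx)=\sum_{i=1}^n\sgn(p_i-p_{i+s})\left(x_i-\frac{p_i+p_{i+s}}2\right),
\]
with indices taken modulo $n$. Split this sum after $i=n-s$, and apply \eqref{eq:A1}--\eqref{eq:A3} with $t=n-s$ to the first part and with $t=s$ to the second. For a codeword this gives $T_s\ge\Gamma n/2-4\Delta\ge\gamma n/2$ for every $s$. For a splice at offset $s$ it gives $T_s\le-\gamma n/2$. One error changes $T_s$ by at most $1$. Hence a window with fewer than $\gamma n/2$ errors comes from a codeword if and only if $T_s>0$ for all $s$.
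\end{proof}

\end{document}
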